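# Rossby's one-fifth law for horizontal convection at large Prandtl number

Claude

*Autonomous unpublished manuscript*

**Abstract.** In horizontal convection a fluid is heated and cooled along a single horizontal boundary. Rossby predicted in 1965 that the Nusselt number grows like $\mathrm{Ra}^{1/5}$. The best rigorous result has been $1\le \mathrm{Nu}\le C\,\mathrm{Ra}^{1/3}$. We prove that weak solutions of the Boussinesq equations in a two- or three-dimensional container with no-slip walls satisfy
$$c\min\{\mathrm{Ra}^{1/5},\,1+\Pr\}\le \mathrm{Nu}\le C\max\Big\{\mathrm{Ra}^{1/5},\Big(\frac{\mathrm{Ra}}{1+\Pr}\Big)^{1/3}\Big\}.$$
This establishes Rossby's law, with matching bounds and no logarithmic loss, for $\Pr\ge \mathrm{Ra}^{2/5}$, and in particular at infinite Prandtl number. It also excludes the law $\mathrm{Nu}\sim\mathrm{Ra}^{1/4}$ proposed as the asymptotic behaviour at large Prandtl number. The starting point is a quantitative form of the strong-buoyancy argument that Hu and Kiselev used to suppress chemotactic blowup.

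## 1. Introduction

### 1.1 The problem

Let $d\in\{2,3\}$. Let $D$ be a bounded connected Lipschitz domain in $\mathbb R^{d-1}$, or a flat torus of dimension $d-1$. The container is $\Omega=D\times(0,H)$, with points $(x,z)$. The velocity is $u=(v,w)$, where $w$ is the vertical component.

Fix an open set $\Gamma\subset D$ and a Lipschitz function $\theta:\overline D\to[-\frac12,\frac12]$ that is **not constant on $\Gamma$**. In thermal diffusion units the equations are
$$
\frac1{\Pr}(\partial_tu+u\cdot\nabla u)+\nabla p=\Delta u+\mathrm{Ra}\,Te_z,\qquad \operatorname{div}u=0,\qquad \partial_tT+u\cdot\nabla T=\Delta T,
\tag{1.1}
$$
with
$$
u=0\ \text{ on }\partial\Omega,\qquad T=\theta\ \text{ on }\Gamma\times\{0\},\qquad \partial_nT=0\ \text{ on the rest of }\partial\Omega .
\tag{1.2}
$$
Here $\mathrm{Ra}\ge1$ and $0<\Pr\le\infty$. When $\Pr=\infty$, terms containing $1/\Pr$ are omitted.

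The case $\Gamma=D$ is a prescribed surface temperature profile. The setting also includes a hot plate and a cold plate separated by an insulating gap. Forcing from above, as in the ocean, is equivalent by the symmetry $(z,w,T)\mapsto(H-z,-w,-T)$.

Write $\|\cdot\|$ for the $L^2(\Omega)$ norm, and set
$$V=\{\zeta\in H^1(\Omega):\zeta=0\text{ on }\Gamma\times\{0\}\},\qquad N_{\rm cond}=\min_{\zeta\in V}\|\nabla(\theta+\zeta)\|^2 .$$
The minimum is attained by the conductive temperature field. It is positive because $\theta$ is not constant on $\Gamma$. The upper and lower Nusselt numbers are
$$
\mathrm{Nu}^+=\limsup_{t\to\infty}\frac1{tN_{\rm cond}}\int_0^t\|\nabla T\|^2ds,\qquad
\mathrm{Nu}^-=\liminf_{t\to\infty}\frac1{tN_{\rm cond}}\int_0^t\|\nabla T\|^2ds .
$$
This is the quantity used in [10, 11, 12, 17]; see [12] for its relation to heat flux. For two isothermal plates it is the mean heat flux through the hot plate divided by its conductive value. Clearly $\mathrm{Nu}^-\ge1$.

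### 1.2 Previous results

Rossby [13] obtained $\mathrm{Nu}\sim\mathrm{Ra}^{1/5}$ from a boundary-layer scaling argument, with layer thickness $\mathrm{Ra}^{-1/5}$ and velocity $\mathrm{Ra}^{2/5}$. See [7] for a review. Chiu-Webster, Hinch and Lister [1] supported this law at $\Pr=\infty$ by numerics and asymptotics.

A competing law at large Prandtl number, $\mathrm{Nu}\sim\mathrm{Ra}^{1/4}$, was proposed in [14, 16]. The recent model of Shishkina and Lohse [15] for no-slip walls predicts the asymptotic laws
$$
\mathrm{Nu}\sim(\mathrm{Ra}/\Pr)^{1/3}(\log \mathrm{Ra})^{-4/3}\quad(1\lesssim\Pr\lesssim \mathrm{Ra}^{1/4}),\qquad \mathrm{Nu}\sim \mathrm{Ra}^{1/4}\quad(\Pr\gtrsim \mathrm{Ra}^{1/4}).
\tag{1.3}
$$

The rigorous results are as follows.

* Paparella and Young [10] proved that the time average of $\|\nabla u\|^2$ is at most $C\,\mathrm{Ra}$.
* Siggers, Kerswell and Balmforth [17] proved $\mathrm{Nu}\le C\,\mathrm{Ra}^{1/3}$, and pointed out the gap between this bound and Rossby's law.
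* Winters and Young [19] and Rocha, Bossy, Llewellyn Smith and Young [11] obtained further bounds with the same exponent, the latter with better constants. The exponent $1/3$ is still the one quoted in [15].

To my knowledge, the exponent $1/3$ had not been improved even at $\Pr=\infty$, and no lower bound growing with $\mathrm{Ra}$ was known.

### 1.3 New results

A *solution* means a global Leray–Hopf weak solution with $|T|\le1$, as defined in Section 2. No steadiness, symmetry or boundary-layer structure is assumed. The constants $c,C>0$ depend only on $D,H,\Gamma,\theta$.

**Theorem 1.** *For all $\mathrm{Ra}\ge1$ and $0<\Pr\le\infty$, every solution of (1.1)–(1.2) satisfies*
$$
c\min\{\mathrm{Ra}^{1/5},\,1+\Pr\}\le \mathrm{Nu}^-\le \mathrm{Nu}^+\le C\max\Big\{\mathrm{Ra}^{1/5},\Big(\frac{\mathrm{Ra}}{1+\Pr}\Big)^{1/3}\Big\}.
$$
*In particular, if $\mathrm{Ra}^{2/5}\le\Pr\le\infty$, then*
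$$c\,\mathrm{Ra}^{1/5}\le \mathrm{Nu}^-\le \mathrm{Nu}^+\le C\,\mathrm{Ra}^{1/5}.$$

The upper bound is $o(\mathrm{Ra}^{1/3})$ whenever $\mathrm{Ra}$ and $\Pr$ both tend to infinity. It agrees with the first law in (1.3) up to the logarithm.

It is $o(\mathrm{Ra}^{1/4})$ whenever $\mathrm{Ra}$ and $\Pr/\mathrm{Ra}^{1/4}$ both tend to infinity. So the second law in (1.3) cannot hold asymptotically in a fixed container of the above type. It may still describe a finite range of $\mathrm{Ra}$.

The next result confirms Rossby's length and velocity scales. It also shows that the Paparella–Young bound has the correct order.

**Theorem 2.** *There are $K$ and $\mathrm{Ra}_0$, depending only on $D,H,\Gamma,\theta$, with the following property. Let $\mathrm{Ra}\ge\mathrm{Ra}_0$, $\Pr\ge \mathrm{Ra}^{2/5}$ and $h=3K\,\mathrm{Ra}^{-1/5}$. For every solution and all sufficiently large $t$, the averages over $(0,t)$ of*
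$$
\mathrm{Ra}^{-1/5}\int_{\{z<h\}}|\nabla T|^2,\qquad
\mathrm{Ra}^{-1}\int_{\{z<h\}}|\nabla u|^2,\qquad
\mathrm{Ra}^{-4/5}\,\frac1h\int_{\{z<h\}}|u|^2
$$
*all lie between $c$ and $C$.*

Both known bounds also improve when the heated surface is stress-free.

**Theorem 3.** *Let $\Pr=\infty$. Replace the no-slip condition on the base, and optionally on the lid, by $w=0$, $\partial_zv=0$. If no part of the boundary is no-slip, normalise $\int_\Omega v=0$. Then for all $\mathrm{Ra}\ge1$ every solution satisfies*
$$c\,\mathrm{Ra}^{1/5}\le \mathrm{Nu}^-\le \mathrm{Nu}^+\le C\,\mathrm{Ra}^{3/10}.$$

### 1.4 The method

Hu and Kiselev [6, Lemma 3.2 and Theorem 3.1] study a Keller–Segel density coupled to a Stokes flow by a buoyancy force of strength $g$. Their argument, inspired in part by [3], has two steps.

1. Testing the density equation with the height shows that the velocity has size $g^{1/2}$ rather than $g$.
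2. Dividing the momentum equation by $g$ then shows that the limiting density depends only on height. This is incompatible with their Dirichlet condition unless the density vanishes.

In horizontal convection the first step is the Paparella–Young bound. We carry out the second step quantitatively, at distance $\delta$ from the boundary. At large $\Pr$, the imposed horizontal temperature contrast cannot survive to heights $\delta\gg\mathrm{Ra}^{-1/5}$. This gives the lower bound.

The same principle gives the upper bound when it is applied to a test field built from the solution itself. We write the vertical heat flux near the boundary as the work of buoyancy against a divergence-free localisation of $u$. The momentum equation bounds this work by the dissipation.

We also use a background temperature field, as in [4, 17]. Treating inertia as an $L^1$ force controlled by the dissipation is an idea of Choffrut, Nobili and Otto [2] in Rayleigh–Bénard convection.

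## 2. Solutions and the dissipation bound

Let $\mathcal D$ be the space of divergence-free fields in $C_c^\infty(\Omega;\mathbb R^d)$. We write $\psi_d$ for the vertical component of a field $\psi$. Integrals with no indicated domain are over $\Omega$. A *solution* is a pair $(u,T)$ with the following four properties.

**(S1)** $u\in L^2_{loc}([0,\infty);H^1_0)$ and $\operatorname{div}u=0$. If $\Pr<\infty$, then $u$ is weakly continuous in time with values in $L^2$. Also $T-\theta\in L^2_{loc}([0,\infty);V)\cap C([0,\infty);L^2)$, and $|T|\le1$.

**(S2)** For $\zeta\in V$ and $0\le r<s$,
$$\int (T(s)-T(r))\,\zeta=\int_r^s\!\!\int (Tu-\nabla T)\cdot\nabla\zeta .$$

**(S3)** For $\psi\in\mathcal D$ and $0\le r<s$,
$$\mathrm{Ra}\int_r^s\!\!\int T\psi_d=\int_r^s\!\!\int\nabla u:\nabla\psi+\frac1{\Pr}\Big[\int (u(s)-u(r))\cdot\psi+\int_r^s\!\!\int (u\cdot\nabla u)\cdot\psi\Big].$$

**(S4)** For $t>0$,
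$$\frac{\|u(t)\|^2}{2\Pr}+\int_0^t\|\nabla u\|^2\le\frac{\|u(0)\|^2}{2\Pr}+\mathrm{Ra}\int_0^t\!\!\int wT .$$

Classical solutions with $|T(0)|\le1$ have these properties, by the maximum principle. So do the weak solutions given by the usual Leray–Hopf construction [5, 8].

**Notation.** Put $\Omega_h=D\times(0,h)$ and $\langle f\rangle=\frac1t\int_0^tf(s)\,ds$. The symbol $o(1)$ denotes a quantity that tends to zero as $t\to\infty$, with the solution and all parameters fixed. Set
$$
N=\langle\|\nabla T\|^2\rangle,\quad E=\langle\|\nabla u\|^2\rangle,\quad
N_\delta=\langle\|\nabla T\|^2_{L^2(\Omega_{3\delta})}\rangle,\quad
U_\delta^2=\delta^{-1}\langle\|u\|^2_{L^2(\Omega_{3\delta})}\rangle .
$$
These are finite for each $t$. Fix $\eta\in C_c^\infty((1,2))$ with $\eta\ge0$ and $\int_{\mathbb R}\eta=1$.

A bounded Lipschitz domain has the uniform cone property. That is, there is $r_0\in(0,\frac12]$ such that for each $x_0\in\overline D$ some unit vector $e\in\mathbb R^{d-1}$ satisfies
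$$
x+\ell(e+y)\in D\quad\text{whenever }x\in\overline D,\ |x-x_0|\le r_0,\ |y|\le r_0,\ 0<\ell\le r_0 .
\tag{2.1}
$$
On a torus this is trivial, and we take $r_0$ small enough that balls of radius $2r_0$ are embedded. Throughout,
$$0<\delta\le\delta_0:=\min\{r_0,H/3\}.$$

**Lemma 4** (Paparella–Young [10]; compare [6, Lemma 3.2]). *For all sufficiently large $t$,*
$$E\le 3|D|\,\mathrm{Ra}.\tag{2.2}$$
*If $\Pr<\infty$, then $\|u(t)\|=O(t^{1/2})$.*

*Proof.* Take $\zeta=z$ in (S2). Since $|T|\le1$, we have $|\int\partial_zT|\le2|D|$. Hence
$$\int_0^t\!\!\int wT=\int (T(t)-T(0))z+\int_0^t\!\!\int\partial_zT\le |D|H^2+2|D|t .$$
Insert this in (S4). ∎

From now on $t$ is large enough for (2.2) to hold. By Cauchy–Schwarz on vertical segments,
$$
\Big\|\int_0^zf(x,z')\,dz'\Big\|_{L^2(\Omega_h)}\le h\|f\|_{L^2(\Omega_h)} .
\tag{2.3}
$$
Since $u=0$ on the base, it follows that
$$
\|u\|_{L^2(\Omega_h)}\le h\|\nabla u\|_{L^2(\Omega_h)},\qquad U_\delta^2\le C\delta\,\mathrm{Ra}.
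\tag{2.4}
$$

## 3. The lower bound

**Lemma 5.** *For $0<\delta\le\delta_0$,*
$$
1\le C\Big[(\delta N_\delta)^{1/2}+\frac{U_\delta}{\delta^3\,\mathrm{Ra}}+\frac{U_\delta^2}{\delta^2\,\mathrm{Ra}\Pr}\Big]+o(1).
\tag{3.1}
$$

*Proof.* We first construct $a\in C_c^\infty(D;\mathbb R^{d-1})$ with
$$\operatorname{supp}(\operatorname{div}a)\subset\Gamma,\qquad \int_D\theta\operatorname{div}a\,dx=1 .$$
Choose $y_0,y_1\in\Gamma$ with $\theta(y_0)\ne\theta(y_1)$, and a smooth path $\gamma:[0,1]\to D$ from $y_0$ to $y_1$. Let $\sigma\ge0$ be a smooth bump of integral one, supported near $0$. The field
$$\int_0^1\sigma(x-\gamma(r))\gamma'(r)\,dr$$
has divergence $\sigma(x-y_0)-\sigma(x-y_1)$. If the support of $\sigma$ is small enough, a constant multiple of this field has the required properties.

Now define
$$\psi(x,z)=\big(-\delta^{-2}\eta'(z/\delta)\,a(x),\ \ \delta^{-1}\eta(z/\delta)\operatorname{div}a(x)\big).$$
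Then $\psi\in\mathcal D$, its support lies in $\Omega_{2\delta}$, and
$$|\nabla\psi|\le C\delta^{-3},\qquad |\Delta\psi|\le C\delta^{-4}.$$

On the support of $\operatorname{div}a$ we have $T(x,0)=\theta(x)$. Therefore
$$
\Big|\int T\psi_d-1\Big|=\Big|\int\big(T(x,z)-T(x,0)\big)\psi_d\Big|\le C\|\partial_zT\|_{L^1(\Omega_{2\delta})}.
$$
Averaging in time and using Cauchy–Schwarz gives
$$
1\le\Big\langle\int T\psi_d\Big\rangle+C(\delta N_\delta)^{1/2}.
\tag{3.2}
$$

Next apply (S3) on $(0,t)$, divide by $t$, and integrate by parts in space. The term containing $u(t)-u(0)$ is $o(1)$ by Lemma 4. Thus
$$
\mathrm{Ra}\Big\langle\int T\psi_d\Big\rangle=-\Big\langle\int u\cdot\Delta\psi\Big\rangle-\frac1{\Pr}\Big\langle\int u\otimes u:\nabla\psi\Big\rangle+o(1)
\le \frac{CU_\delta}{\delta^3}+\frac{CU_\delta^2}{\delta^2\Pr}+o(1).
$$
Here we used $\langle\|u\|_{L^1(\Omega_{3\delta})}\rangle\le C\delta U_\delta$. Combining this with (3.2) proves the lemma. ∎

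**Proof of the lower bound in Theorem 1.** By (2.4) and (3.1),
$$
1\le C_1\big[(\delta N_\delta)^{1/2}+(\delta^5\mathrm{Ra})^{-1/2}+(\delta\Pr)^{-1}\big]+o(1).
\tag{3.3}
$$
Fix $K\ge1$ with $C_1(K^{-5/2}+K^{-1})\le\frac12$, and let $\lambda=\min\{\mathrm{Ra}^{1/5},\Pr\}$.

If $\lambda\ge K/\delta_0$, take $\delta=K/\lambda$ in (3.3). This gives
$$
\liminf_{t\to\infty}N_{K/\lambda}\ge c\lambda ,
\tag{3.4}
$$
so $\mathrm{Nu}^-\ge c\lambda$. If $\lambda<K/\delta_0$, then $\mathrm{Nu}^-\ge1\ge c\lambda$.

Using $\mathrm{Nu}^-\ge1$ again, in both cases
$$\mathrm{Nu}^-\ge c(1+\lambda)\ge c\min\{\mathrm{Ra}^{1/5},1+\Pr\}.\qquad∎$$

## 4. The upper bound

### 4.1 A divergence-free localisation of the velocity

Choose a maximal $\delta/4$-separated set $\{x_j\}\subset\overline D$. Choose smooth functions $\rho_j\ge0$ on a neighbourhood of $\overline D$ such that
$$\sum_j\rho_j=1,\qquad \rho_j=0\text{ outside }B(x_j,\delta),\qquad |\nabla^k\rho_j|\le C\delta^{-k}\quad(k\le2).$$
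The cells
$$Q_j=(D\cap B(x_j,2\delta))\times(0,3\delta)$$
have overlap bounded independently of $\delta$.

Put $\theta_\delta=\sum_j\theta(x_j)\rho_j$. Then
$$\theta_\delta-\theta=\sum_j(\theta(x_j)-\theta)\rho_j,\qquad \nabla\theta_\delta=\sum_j(\theta(x_j)-\theta)\nabla\rho_j.$$
Since $\theta$ is Lipschitz, this gives
$$
|\theta_\delta-\theta|\le C\delta,\qquad|\nabla\theta_\delta|\le C .
\tag{4.1}
$$

Fix a time at which $u\in H^1_0$. Extend $u$ by zero for $x\notin D$, and set
$$A(x,z)=\int_0^zv(x,z')\,dz' .$$
Then $A$ belongs to $H^1$ of the slab $0<z<H$ and vanishes for $x\notin D$. Since $\operatorname{div}u=0$ and $w=0$ on the base,
$$\partial_zA=v,\qquad \operatorname{div}_xA=-w.$$

With $\chi_j(x,z)=\rho_j(x)\eta(z/\delta)$, define
$$
\varphi^j=\big(\partial_z(\chi_jA),\,-\operatorname{div}_x(\chi_jA)\big)=\chi_ju+\big(A\,\partial_z\chi_j,\,-A\cdot\nabla_x\chi_j\big),
\qquad \Phi=\sum_j\theta(x_j)\varphi^j .
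$$
The first expression shows that $\varphi^j$ is divergence-free. The second shows that its extension by zero is in $H^1$. Moreover,
$$
\operatorname{supp}\varphi^j\subset(\overline D\cap\overline B(x_j,\delta))\times[\delta,2\delta].
\tag{4.2}
$$

On $Q_j$ we have
$$|\nabla\varphi^j|\le C\big(|\nabla u|+\delta^{-1}|u|+\delta^{-1}|\nabla_xA|+\delta^{-2}|A|\big).$$
Apply (2.3) to $A$ and $\nabla_xA$, and use the bounded overlap. This yields
$$
\|\nabla\Phi\|^2+\sum_j\|\nabla\varphi^j\|^2\le CM^2,\qquad M:=\|\nabla u\|+\delta^{-1}\|u\|_{L^2(\Omega_{3\delta})}.
\tag{4.3}
$$
By (2.4), the no-slip condition gives
$$M\le4\|\nabla u\|.\tag{4.4}$$
So the localisation costs no power of $\delta$.

**Lemma 6.** *For $0<\delta\le\delta_0$,*
$$
\delta N\le C+C\delta^2U_\delta+2\Big\langle\int T\Phi_d\Big\rangle+o(1).
\tag{4.5}
$$

*Proof.* Let $\beta(s)=\int_s^\infty\eta$ and $b(x,z)=\theta(x)\beta(z/\delta)$. Then $T-b\in L^2_{loc}([0,\infty);V)$ and $\|\nabla b\|^2\le C/\delta$.

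By (S2), $\partial_t(T-b)\in L^2_{loc}([0,\infty);V^*)$. The Lions–Magenes lemma [18, Ch. III, Lemma 1.2] therefore allows us to test with $T-b$:
$$\frac12\frac d{dt}\|T-b\|^2=\int(Tu-\nabla T)\cdot\nabla(T-b).$$
We have $\int Tu\cdot\nabla T=0$, and $T-b$ is bounded. Averaging in time gives
$$N=\Big\langle\int\nabla T\cdot\nabla b\Big\rangle-\Big\langle\int Tu\cdot\nabla b\Big\rangle+o(1).$$
By Young's inequality,
$$
N\le\frac C\delta-2\Big\langle\int Tu\cdot\nabla b\Big\rangle+o(1).
\tag{4.6}
$$

Now compare
$$
-u\cdot\nabla b=\delta^{-1}\eta(z/\delta)\,\theta w-\beta(z/\delta)\,v\cdot\nabla\theta
\quad\text{with}\quad
\Phi_d=\eta(z/\delta)\,(\theta_\delta w-A\cdot\nabla\theta_\delta).
$$
Both vanish for $z>2\delta$. By (4.1),
$$|u\cdot\nabla b+\delta^{-1}\Phi_d|\le C(|u|+\delta^{-1}|A|).$$
By (2.3) and Cauchy–Schwarz, it follows that
$$\big\langle\|u\cdot\nabla b+\delta^{-1}\Phi_d\|_{L^1}\big\rangle\le C\delta U_\delta.$$
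Insert this in (4.6), use $|T|\le1$, and multiply by $\delta$. ∎

### 4.2 The work of a bounded force

The next lemma estimates the work of buoyancy against $\Phi$. The term $k$ will represent inertia, which we control only in $L^1$. Since $\Phi$ need not be bounded, we mollify each $\varphi^j$ at its own scale.

**Lemma 7.** *Let $G$ be a function on $\Omega$ with $|G|\le1$. Suppose that a matrix field $S\in L^2(\Omega)$ and vector fields $f\in L^2(\Omega)$, $k\in L^1(\Omega)$ satisfy*
$$
\int G\psi_d=\int(S:\nabla\psi+f\cdot\psi+k\cdot\psi)\qquad\text{for all }\psi\in\mathcal D .
\tag{4.7}
$$
*Then*
$$
\Big|\int G\Phi_d\Big|\le CM\Big(\|S\|+\delta\|f\|_{L^2(\Omega_{3\delta})}+\delta\|k\|_{L^1(\Omega_{3\delta})}^{1/2}\Big).
\tag{4.8}
$$

*Proof.* Fix $j$, and write $\varphi=\varphi^j$, $Q=Q_j$ and $\mu=\|k\|_{L^1(Q)}$. We claim that
$$
\Big|\int G\varphi_d\Big|\le C\|\nabla\varphi\|\big(\|S\|_{L^2(Q)}+\delta\|f\|_{L^2(Q)}+\delta\mu^{1/2}\big).
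\tag{4.9}
$$

The support of $\varphi$ has diameter at most $C\delta$. The Hölder, Poincaré and Sobolev inequalities therefore give
$$
\|\varphi\|\le C\delta\|\nabla\varphi\|,\qquad
\delta^{-1}\|\varphi\|_{L^1}+\|\nabla\varphi\|_{L^1}\le C\delta^{d/2}\|\nabla\varphi\|,\qquad
\|\varphi\|_{L^d}\le C\delta^{2-d/2}\|\nabla\varphi\| .
$$

Let $e$ be the vector in (2.1) for the point $x_j$. Fix a smooth $m\ge0$ of integral one, supported in $B(0,r_0)\subset\mathbb R^d$. For $0<\ell\le\delta/2$ put
$$\varphi^{(\ell)}(X)=\int_{\mathbb R^d}\varphi\big(X-\ell((e,0)+Y)\big)\,m(Y)\,dY .$$
By (2.1) and (4.2), $\varphi^{(\ell)}$ has compact support in $Q$. It is smooth and divergence-free, so it belongs to $\mathcal D$.

The $L^2$ norms of $\varphi^{(\ell)}$ and its gradient are at most those of $\varphi$ and $\nabla\varphi$. Also,
$$
\|\varphi-\varphi^{(\ell)}\|_{L^1}\le2\ell\|\nabla\varphi\|_{L^1},\qquad
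\|\varphi^{(\ell)}\|_{L^\infty}\le C\ell^{-1}\|\varphi\|_{L^d}.
$$
The last bound is Hölder's inequality, since the convolution kernel has $L^{d/(d-1)}$ norm $C/\ell$.

Use $|G|\le1$ on $\varphi-\varphi^{(\ell)}$, and use (4.7) on $\varphi^{(\ell)}$. We obtain
$$
\Big|\int G\varphi_d\Big|\le C\|\nabla\varphi\|\big(\|S\|_{L^2(Q)}+\delta\|f\|_{L^2(Q)}+\ell\delta^{d/2}+\ell^{-1}\delta^{2-d/2}\mu\big).
$$
There are three cases.

* If $\mu=0$, let $\ell\to0$.
* If $0<\mu\le\delta^d$, take $\ell=\frac12\delta^{1-d/2}\mu^{1/2}$, which is at most $\delta/2$.
* If $\mu>\delta^d$, use instead $|\int G\varphi_d|\le\|\varphi\|_{L^1}\le C\delta^{1+d/2}\|\nabla\varphi\|\le C\delta\mu^{1/2}\|\nabla\varphi\|$.

Each case gives (4.9). Now sum (4.9) over $j$. Cauchy–Schwarz, (4.3) and the bounded overlap of the $Q_j$ give (4.8). ∎

### 4.3 Proof of the upper bound when $\Pr=\infty$

Differentiate (S3) in time for a countable $H^1$-dense family of test fields. For almost every time, (4.7) then holds with $G=T$, $S=\nabla u/\mathrm{Ra}$ and $f=k=0$. Lemma 7 gives
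$$
\Big|\int T\Phi_d\Big|\le\frac{CM\|\nabla u\|}{\mathrm{Ra}} .
\tag{4.10}
$$
By (4.4) and (2.2), the time average of the right side is at most $C$. Lemma 6 and (2.4) now yield
$$\delta N\le C+C(\delta^5\mathrm{Ra})^{1/2}+o(1).$$
Taking $\delta=\delta_0\mathrm{Ra}^{-1/5}$ gives $\mathrm{Nu}^+\le C\,\mathrm{Ra}^{1/5}$. ∎

### 4.4 Proof of the upper bound when $1\le\Pr<\infty$

We average the momentum equation over a short time, so that $\Phi$ never has to be differentiated in time. Set
$$\tau=\frac1{\delta\,\mathrm{Ra}},\qquad \overline F(s)=\frac1\tau\int_{s-\tau}^sF(r)\,dr\quad(s\ge\tau).$$
For scalar $F\ge0$ and $n\in\{1,2\}$, Jensen's inequality and Fubini's theorem give
$$
\frac1t\int_\tau^t\big(\overline F\big)^n\,ds\le\langle F^n\rangle .
\tag{4.11}
$$

The time interval $(0,\tau)$ contributes $o(1)$ to $\langle\int T\Phi_d\rangle$. Hence
$$\Big\langle\int T\Phi_d\Big\rangle=I_1+I_2+o(1),$$
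where
$$
I_1=\frac1t\int_\tau^t\!\!\int(T-\overline T)\Phi_d,\qquad I_2=\frac1t\int_\tau^t\!\!\int\overline T\,\Phi_d .
$$

**Estimate of $I_1$.** For almost every $s$, the function $\Phi_d(s)$ belongs to $V$ and vanishes outside $\Omega_{3\delta}$. Use it as a fixed test function in (S2) on $(r,s)$, where $s-\tau\le r<s$. With $q=3\delta\|\nabla u\|+\|\nabla T\|$, the bound (2.4) gives
$$\Big|\int(T(s)-T(r))\Phi_d(s)\Big|\le\tau\,\overline q(s)\,\|\nabla\Phi(s)\| .$$
Average over $r$ and integrate over $s$. By Cauchy–Schwarz, (4.3), (4.4), (4.11) and (2.2),
$$
|I_1|\le C\tau\big(\delta E^{1/2}+N^{1/2}\big)E^{1/2}\le C+C\Big(\frac{\delta N}{\delta^3\mathrm{Ra}}\Big)^{1/2}.
\tag{4.12}
$$

**Estimate of $I_2$.** Fix $s>\tau$. Divide (S3) on $(s-\tau,s)$ by $\tau\,\mathrm{Ra}$. The result is (4.7) with
$$
G=\overline T(s),\qquad S=\frac{\overline{\nabla u}(s)}{\mathrm{Ra}},\qquad
f=\frac{u(s)-u(s-\tau)}{\tau\,\mathrm{Ra}\Pr},\qquad
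k=\frac{\overline{u\cdot\nabla u}(s)}{\mathrm{Ra}\Pr}.
$$
By (2.4),
$$\|u\|_{L^2(\Omega_{3\delta})}\le3\delta\|\nabla u\|,\qquad \|u\cdot\nabla u\|_{L^1(\Omega_{3\delta})}\le3\delta\|\nabla u\|^2.$$
Together with (4.11), these bounds give
$$
\frac1t\int_\tau^t\|S\|^2\le\frac E{\mathrm{Ra}^2},\qquad
\frac1t\int_\tau^t\|f\|^2_{L^2(\Omega_{3\delta})}\le\frac{C\delta^2E}{(\tau\,\mathrm{Ra}\Pr)^2},\qquad
\frac1t\int_\tau^t\|k\|_{L^1(\Omega_{3\delta})}\le\frac{C\delta E}{\mathrm{Ra}\Pr}.
$$
Apply Lemma 7 at almost every $s$, and then Cauchy–Schwarz in $s$. Using (4.4) and (2.2), we get
$$
|I_2|\le C\Big[\frac E{\mathrm{Ra}}+\frac{\delta^2E}{\tau\,\mathrm{Ra}\Pr}+\frac{\delta^{3/2}E}{(\mathrm{Ra}\Pr)^{1/2}}\Big]
\le C\Big[1+\frac{\delta^3\mathrm{Ra}}{\Pr}+\Big(\frac{\delta^3\mathrm{Ra}}{\Pr}\Big)^{1/2}\Big].
\tag{4.13}
$$

**Conclusion.** Insert (2.4), (4.12) and (4.13) into (4.5):
$$
\delta N\le C\Big[1+(\delta^5\mathrm{Ra})^{1/2}+\frac{\delta^3\mathrm{Ra}}{\Pr}+\Big(\frac{\delta N}{\delta^3\mathrm{Ra}}\Big)^{1/2}\Big]+o(1).
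$$
Choose
$$\delta=\delta_0\min\{\mathrm{Ra}^{-1/5},(\Pr/\mathrm{Ra})^{1/3}\}.$$
Then $\delta^5\mathrm{Ra}\le1$ and $\delta^3\mathrm{Ra}\le\Pr$. Since $\mathrm{Ra}\ge1$ and $\Pr\ge1$, we also have $\delta^3\mathrm{Ra}\ge\delta_0^3$. Hence
$$\delta N\le C+C(\delta N)^{1/2}+o(1).$$
It follows that $\limsup_{t\to\infty}N\le C/\delta$, which is the asserted bound. ∎

### 4.5 Proof of the upper bound when $\Pr<1$

In this range the claim is the known $\mathrm{Ra}^{1/3}$ bound of [17]. We include the proof for our geometry. The field $\nabla b$ vanishes outside $\Omega_{2\delta}$ and satisfies $|\nabla b|\le C/\delta$. So (4.6) and (2.4) give
$$N\le C\delta^{-1}+CU_\delta+o(1)\le C\delta^{-1}+C(\delta\,\mathrm{Ra})^{1/2}+o(1).$$
Take $\delta=\delta_0\mathrm{Ra}^{-1/3}$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Take $K$ from Section 3 and $\mathrm{Ra}_0=(K/\delta_0)^5$. Since $\Pr\ge\mathrm{Ra}^{2/5}$, we have $\lambda=\mathrm{Ra}^{1/5}$. By (3.4) and Theorem 1, for large $t$,
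$$c\,\mathrm{Ra}^{1/5}\le N_{h/3}\le N\le C\,\mathrm{Ra}^{1/5}.$$
This is the first assertion.

Next apply Lemma 5 with $\delta=\varepsilon\,\mathrm{Ra}^{-1/5}$, where $0<\varepsilon\le\delta_0$. For large $t$ we have $\delta N_\delta\le C\varepsilon$. Fix $\varepsilon$, depending only on $D,H,\Gamma,\theta$, so that the first term on the right of (3.1) is at most $\frac14$.

Write $X=U_\delta/\mathrm{Ra}^{2/5}$. For large $t$, (3.1) gives
$$\frac12\le C\Big(\varepsilon^{-3}X+\varepsilon^{-2}X^2\,\frac{\mathrm{Ra}^{1/5}}{\Pr}\Big)\le C\big(\varepsilon^{-3}X+\varepsilon^{-2}X^2\big).$$
Thus $X\ge c$. Since $3\delta\le h$, the bounds (2.4) and (2.2) yield
$$
c\,\mathrm{Ra}^{3/5}\le\delta U_\delta^2\le\langle\|u\|^2_{L^2(\Omega_h)}\rangle\le h^2\langle\|\nabla u\|^2_{L^2(\Omega_h)}\rangle\le h^2E\le C\,\mathrm{Ra}^{3/5}.
$$
All terms in this chain are therefore comparable. This proves the other two assertions. ∎

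## 6. Proof of Theorem 3

In (S1), the space $H^1_0$ is now replaced by the $H^1$ fields that vanish on the no-slip part of the boundary and have $w=0$ on the base and lid. Properties (S2)–(S4) are unchanged.

Lemmas 4, 6 and 7 and the estimates (3.2), (4.3) and (4.10) did not use $v=0$ on the base or lid, so they remain valid.

The Poincaré inequality $\|u\|\le C\|\nabla u\|$ still holds. Together with the one-dimensional Sobolev inequality in $z$, it gives
$$\|u\|^2_{L^2(\Omega_{3\delta})}\le C\delta\|\nabla u\|^2 .$$
So (2.4) and (4.4) are replaced by
$$U_\delta^2\le C\,\mathrm{Ra},\qquad M\le C\delta^{-1/2}\|\nabla u\| .$$

**Upper bound.** By (4.5), (4.10) and (2.2),
$$N\le C\big(\delta^{-1}+\delta\,\mathrm{Ra}^{1/2}+\delta^{-3/2}\big)+o(1).$$
Taking $\delta=\delta_0\mathrm{Ra}^{-1/5}$ gives $\mathrm{Nu}^+\le C\,\mathrm{Ra}^{3/10}$.

**Lower bound.** Let $\psi$ be the field in the proof of Lemma 5. It satisfies $\|\nabla\psi\|\le C\delta^{-5/2}$. By (S3) and (2.2),
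$$\Big\langle\int T\psi_d\Big\rangle\le\frac{E^{1/2}\|\nabla\psi\|}{\mathrm{Ra}}\le C(\delta^5\mathrm{Ra})^{-1/2}.$$
With (3.2), this is (3.3) for $\Pr=\infty$. The argument following (3.3) gives $\mathrm{Nu}^-\ge c\,\mathrm{Ra}^{1/5}$. ∎

## 7. What remains open

Theorem 1 does not determine the growth of $\mathrm{Nu}$ when $\Pr$ is fixed and finite and $\mathrm{Ra}\to\infty$. In that limit it improves only the dependence of the bounds on $\Pr$. If the first law in (1.3) is correct, then Rossby's law fails there, and the upper bound in Theorem 1 is sharp up to a logarithm.

For a stress-free heated surface, the gap between the exponents $1/5$ and $3/10$ also remains. The simulations of Ramme and Hansen [9] at $\Pr=\infty$ show a law steeper than Rossby's once the flow becomes unsteady. The no-slip hypothesis in Theorem 1 may therefore be essential.

## References

1. S. Chiu-Webster, E. J. Hinch, J. R. Lister, *Very viscous horizontal convection*, J. Fluid Mech. 611 (2008), 395–426.
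2. A. Choffrut, C. Nobili, F. Otto, *Upper bounds on Nusselt number at finite Prandtl number*, J. Differential Equations 260 (2016), 3860–3880.
3. P. Constantin, A. Novikov, L. Ryzhik, *Relaxation in reactive flows*, Geom. Funct. Anal. 18 (2008), 1145–1167.
4. C. R. Doering, P. Constantin, *Variational bounds on energy dissipation in incompressible flows. III. Convection*, Phys. Rev. E 53 (1996), 5957–5981.
5. E. Hopf, *Über die Anfangswertaufgabe für die hydrodynamischen Grundgleichungen*, Math. Nachr. 4 (1951), 213–231.
6. Z. Hu, A. Kiselev, *Suppression of chemotactic blowup by strong buoyancy in Stokes–Boussinesq flow with cold boundary*, J. Funct. Anal. 287 (2024).
7. G. O. Hughes, R. W. Griffiths, *Horizontal convection*, Annu. Rev. Fluid Mech. 40 (2008), 185–208.
8. J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934), 193–248.
9. L. Ramme, U. Hansen, *Transition to time-dependent flow in highly viscous horizontal convection*, Phys. Rev. Fluids 4 (2019), 093501.
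10. F. Paparella, W. R. Young, *Horizontal convection is non-turbulent*, J. Fluid Mech. 466 (2002), 205–214.
11. C. B. Rocha, T. Bossy, S. G. Llewellyn Smith, W. R. Young, *Improved bounds on horizontal convection*, J. Fluid Mech. 883 (2020), A41.
12. C. B. Rocha, N. C. Constantinou, S. G. Llewellyn Smith, W. R. Young, *The Nusselt numbers of horizontal convection*, J. Fluid Mech. 894 (2020), A24.
13. H. T. Rossby, *On thermal convection driven by non-uniform heating from below: an experimental study*, Deep-Sea Res. 12 (1965), 9–16.
14. O. Shishkina, S. Grossmann, D. Lohse, *Heat and momentum transport scalings in horizontal convection*, Geophys. Res. Lett. 43 (2016), 1219–1225.
15. O. Shishkina, D. Lohse, *Ultimate regimes in horizontal and internally heated convection*, arXiv:2604.08164 (2026).
16. O. Shishkina, S. Wagner, *Prandtl-number dependence of heat transport in laminar horizontal convection*, Phys. Rev. Lett. 116 (2016), 024302.
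17. J. H. Siggers, R. R. Kerswell, N. J. Balmforth, *Bounds on horizontal convection*, J. Fluid Mech. 517 (2004), 55–70.
18. R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.
19. K. B. Winters, W. R. Young, *Available potential energy and buoyancy variance in horizontal convection*, J. Fluid Mech. 629 (2009), 221–230.
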